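\documentclass[pre,aps,amsmath,amssymb,notitlepage,twocolumn]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\smax}{s_{\max}}

\begin{document}
\title{Unconditionally secure resonance encryption with an optimal number of kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum resonance encryption protocol of Sreeram and Santhanam conceals data with a kicked top, and its security against coherent attacks was left open. We show that it leaks information and can be forged at every parameter value. We replace it by a protocol in which keyed single-qubit pulses act between resonant kicks. This protocol encrypts any state of $m$ qubits with exact recovery and perfect secrecy. It detects arbitrary coherent attacks up to a failure probability $2^{-\lambda}$, and the whole key can be reused after acceptance. For $m\ge\lambda$ it takes $O(\lambda/\log(2+\lambda/\log m))$ kicks, and we prove that this is optimal among all unitary encoders built from collective twists and single-qubit gates. For messages of polynomial length the optimum is $\Theta(\lambda/\log\lambda)$. It requires resonances of growing order: any encoder whose kicks are Clifford gates needs $\Omega(\lambda)$ of them.
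\end{abstract}
\maketitle

\section{Introduction}

Data held in a shared quantum memory, or sent through a quantum network, must be protected against both reading and alteration. Since quantum computers break the public-key systems in common use \cite{shor}, it is desirable that this protection rest on no computational assumption. Quantum key distribution (QKD) provides it for classical keys \cite{bb84}.

For quantum data, the quantum one-time pad gives perfect secrecy \cite{boykin}, and authentication codes add tamper detection \cite{barnum,abe}. The strongest codes let the users keep their entire key whenever the message is accepted \cite{gyz,portmann}. A recent survey is Ref.~\cite{survey}. These codes are designed for gate-based processors, and recent work lowers their gate count under computational assumptions \cite{hhan}.

A different approach is to let the natural dynamics of a many-body system do the scrambling, as has been proposed for entanglement distillation \cite{xu}. Sreeram and Santhanam \cite{source} introduced quantum resonance encryption (QRE), in which a kicked top \cite{haake} scrambles the message and a quantum recurrence \cite{anand} restores it. The only entangling operation is a uniform collective twist, or kick. They tested three attacks numerically on four qubits and left general attacks as an open problem.

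The cost of such a protocol is its number of kicks. To our knowledge, the best count that follows from earlier work is $O(\lambda)$ for failure probability $2^{-\lambda}$. Singal and Hsieh \cite{singal}, building on Ref.~\cite{tan}, showed that $O(\lambda)$ random Clifford transvections form an approximate unitary 2-design, and a transvection costs a bounded number of kicks. A constant number of entangling steps suffices if every pair coupling is programmable \cite{bravyi,nemirovsky}, or if many fan-out gates can act in parallel \cite{foxman}. A top offers neither.

In this paper we settle the security of QRE, repair it, and determine the optimal number of kicks. For a message of $m\ge\lambda$ qubits and resonances of order at most $\smax$, the optimum is
\begin{equation}
\Theta\!\left(\frac{\lambda}{\log\min\{\smax,\Lambda\}}\right),
\qquad \Lambda=2+\frac{\lambda}{\log m}.
\label{eq:main}
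\end{equation}
All logarithms are to base two. Thus the linear count is optimal for Clifford kicks, and high-order resonances beat it by an unbounded factor whenever $\log m=o(\lambda)$.

Section~\ref{sec:setup} sets up the protocol and Sec.~\ref{sec:security} proves its security. Section~\ref{sec:opt} gives the lower bound and the precise form of Eq.~\eqref{eq:main}. Communication and key distribution follow in Sec.~\ref{sec:qkd}, and calibration errors in Sec.~\ref{sec:robust}.

\section{The protocol setup}\label{sec:setup}

Alice and Bob share a random secret key, and $\E$ denotes the average over it. Alice appends ancillas to her message and applies a keyed sequence of pulses and kicks. Bob undoes the sequence and tests the ancillas.

\subsection{Data encoding}

The message is any state $\ket\psi$ of $m$ qubits. It may be entangled with other systems, including those of the eavesdropper Eve. Alice adds $n$ ancillas at public positions, so that there are $N=m+n$ qubits. The ciphertext is
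\begin{equation}
V\ket\psi=U\big(\ket\psi\otimes\ket{0}^{\otimes n}\big),
\end{equation}
where the unitary $U$ depends on the key.

We identify a bit string $x\in\mathbb F_2^N$ with its support, and write $|x|$ for its weight. Up to a phase, a Pauli string is $X^xZ^z$, which we label $(x,z)$. The $4^N$ Hermitian Pauli strings are orthonormal with respect to the normalized trace $\tau=2^{-N}\tr$.

\subsection{Quantum kicked top}

Let $J_z=\frac12\sum_iZ_i$, and similarly for $J_y$, and put $j=N/2$. The Floquet operator used in Ref.~\cite{source} is
\begin{equation}
U_{\rm QKT}=e^{-i\beta J_y^2/2j}\,e^{-i\alpha J_z}.
\end{equation}
After a rotation of axes, its entangling factor is the \emph{kick}
\begin{equation}
T_\theta=e^{-2\pi i\theta J_z^2},\qquad \beta=4\pi j\theta .
\end{equation}
The kick is a \emph{resonance of order} $s$ if $\theta=r/s$ in lowest terms. The exact recurrences at $\beta=2\pi j,\ \pi j,\ \pi j/2$ used in Ref.~\cite{source} have orders $2,4,8$. The Clifford kicks are those whose order divides $4$.

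A \emph{pulse layer} is a tensor product of single-qubit unitaries. An \emph{encoder with $t$ kicks} is a unitary
\begin{equation}
U=L_tT_{\theta_t}L_{t-1}\cdots L_1T_{\theta_1}L_0,
\label{eq:model}
\end{equation}
in which the pulse layers $L_b$ and the strengths $\theta_b$ may depend on the key. We ignore global phases. Two compilation identities will be needed. The first is the standard M{\o}lmer--S{\o}rensen identity \cite{ms}, and the second is a spin echo of the kind used in Refs.~\cite{maslov,wetering}.

\begin{lemma}\label{lem:gadget}
(a) For $F\in\{X,Y,Z\}^{\otimes N}$, the unitary $e^{i\pi F/4}$ takes one kick of order $4$.
(b) For $g,h\in\mathbb F_2^N$, the unitary $\ket y\mapsto(-1)^{(g\cdot y)(h\cdot y)}\ket y$ takes five kicks of order at most $16$.
\end{lemma}

\begin{proof}
(a) On $\ket y$ we have $J_z=j-|y|$. Up to a collective rotation, $T_{1/4}$ therefore multiplies $\ket y$ by $e^{-i\pi|y|^2/2}$. Since $|y|^2$ is congruent modulo $4$ to the parity of $|y|$, this is $e^{i\pi Z^{\otimes N}/4}$. A pulse layer conjugates $Z^{\otimes N}$ to $F$.

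(b) Divide the qubits into four cells: $g\setminus h$, $h\setminus g$, $g\cap h$ and the rest. Let $\sigma_c$ be the sum of $Z_i$ over cell $c$. Put $B_0=(\sigma_1+\sigma_2+\sigma_3+\sigma_4)^2$, and let $B_c$ be the same square with the sign of $\sigma_c$ reversed. Each $e^{-i\pi\theta B_c/2}$ is $T_\theta$ conjugated by spin flips. Expanding the squares gives
\begin{equation*}
2B_0+B_4-B_1-B_2-B_3=8(\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3).
\end{equation*}
Five kicks with $16\theta=2,1,-1,-1,-1$ thus apply $e^{-i\pi Z_iZ_l/4}$ to every pair of qubits lying in two different cells among the first three. Up to pulses, each such factor is a controlled-$Z$ gate. Their product is $(-1)^{y_1y_2+y_1y_3+y_2y_3}$, where $y_c$ is the parity of $y$ on cell $c$. The required exponent $(y_1+y_3)(y_2+y_3)$ differs from this by $y_3$, which is a pulse layer.
\end{proof}

\subsection{Keyed resonance encryption}

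We give two versions. In both, the $Q_l$ are independent, uniformly random Pauli strings taken from the key.

The \emph{low-order protocol} works at $\beta=\pi j$. The key supplies independent uniform $F_1,\dots,F_t\in\{X,Y,Z\}^{\otimes N}$, and
\begin{equation}
U=Q_1\,e^{i\pi F_t/4}\cdots e^{i\pi F_1/4}\,Q_0 .
\label{eq:low}
\end{equation}
This is the transvection walk of Refs.~\cite{tan,singal}, restricted to steps that cost one kick each.

The \emph{high-order protocol} is our main construction. Fix an odd integer $s\ge3$ with $s^2\le N$. We need public strings $h_1,\dots,h_k$ such that every nonzero $x$ orthogonal to all of them satisfies
\begin{equation}
|x|\ge s^2,\qquad x_i=0\ \text{ for } i\le (s^2+1)/2 .
\label{eq:code}
\end{equation}
A binary BCH code of length $2^a-1$ and designed distance $2e+1$ is defined by at most $ea$ parity checks \cite{macwilliams}. Take $a=\lceil\log(N+1)\rceil$ and $2e+1=s^2$, keep the first $N$ columns of the check matrix, and append the first $(s^2+1)/2$ unit vectors as further checks. This gives Eq.~\eqref{eq:code} with
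\begin{equation}
k\le s^2\lceil\log(N+1)\rceil .
\label{eq:k}
\end{equation}

The key supplies independent uniform strings $g_1,\dots,g_k$ and $u_1,\dots,u_\ell$. They define a diagonal unitary $\Gamma\ket y=\phi(y)\ket y$, where
\begin{equation}
\phi(y)=\prod_{a=1}^k(-1)^{(g_a\cdot y)(h_a\cdot y)}
\prod_{b=1}^{\ell}e^{-2\pi i\,(j-|y+u_b|)^2/s}.
\label{eq:phi}
\end{equation}
Each factor of the second product is the single kick $X^{u_b}T_{1/s}X^{u_b}$. With two independent copies $\Gamma_1,\Gamma_2$ and the Hadamard gate $H$, Alice applies
\begin{equation}
U=Q_2\,\Gamma_2\,Q_1\,H^{\otimes N}\Gamma_1H^{\otimes N}\,Q_0 .
\label{eq:high}
\end{equation}
By Lemma~\ref{lem:gadget}, this takes $t=2\ell+10k$ kicks.

Randomizing in two complementary bases is a known device \cite{nakata,gyz}. The saving comes from Eq.~\eqref{eq:phi}. A Clifford kick senses one parity of an error. A kick of order $s$ senses a signed count modulo $s$, which carries about $\log s$ bits when the error is spread over $s^2$ qubits. The same gain of counts over parities underlies classical coin weighing \cite{erdos}. Sparse errors do not enjoy it, and the $k$ fixed checks deal with them.

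\subsection{Decryption by completing the recurrence}

The eigenvalues of $J_z^2$ lie either all in $\mathbb Z$ or all in $\mathbb Z+\frac14$. Hence $T_1$ is a global phase, and $T_{(s-r)/s}$ inverts $T_{r/s}$. Bob goes through Alice's sequence in reverse order, undoing each pulse layer and completing each kick to its recurrence. He uses $t$ kicks and never reverses the sign of the interaction. He accepts if all ancillas read $0$.

The accepted branch of his operation is $V^\dagger$. An undisturbed message is therefore accepted and recovered exactly, for every key.

\section{Security of the protocol}\label{sec:security}

\subsection{Attacks in the absence of keyed pulses}

In Ref.~\cite{source}, the $m$ message bits and $N-m$ zeros occupy secret positions of a basis state $\ket y$. Alice applies a power $U$ of $U_{\rm QKT}$, and Bob checks the zeros after the recurrence. The following attacks use no part of the key.

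\begin{proposition}\label{prop:attack}
For every $\alpha$, $\beta$ and concealment time:
\begin{enumerate}
\item[(a)] Eve can learn the parity of the message without disturbing the ciphertext.
\item[(b)] If the message contains $w$ ones, Eve can turn the ciphertext into the valid ciphertext of a different message with probability $w(m-w)/\binom N2$.
\item[(c)] By single-qubit measurements, Eve can obtain the whole string $y$ with probability at least $4/(N+2)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The operator $Z^{\otimes N}$ commutes with $J_z$ and $J_y^2$. The ciphertext is thus an eigenstate of it, with eigenvalue $(-1)^{|y|}$.

(b) Eve swaps a random pair of qubits. The swap commutes with $U$, and with the stated probability it exchanges two unequal message bits.

(c) Eve draws $u$ from the Haar measure on $\mathrm{SU}(2)$, applies $u^\dagger$ to each qubit and measures in the computational basis. Decompose the register by total spin $q$. Then $U=\bigoplus_qU_q\otimes I$ and $u^{\otimes N}=\bigoplus_qD^q(u)\otimes I$. Since $\ket y$ has a definite eigenvalue $\mu$ of $J_z$, it equals $\sum_q\sqrt{p_q}\ket{q,\mu}\ket{\chi_q}$ with unit vectors $\chi_q$. The amplitude of the outcome $y$ is $\sum_qp_q\bra{q,\mu}D^q(u)^\dagger U_q\ket{q,\mu}$. By Schur orthogonality and the Cauchy--Schwarz inequality, its mean squared modulus is
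\begin{equation*}
\sum_q\frac{p_q^2}{2q+1}\ge\frac1{\sum_q(2q+1)}\ge\frac4{(N+2)^2}.\qedhere
\end{equation*}
\end{proof}

For a balanced message that fills half of the register, the forgery in (b) succeeds with probability above $1/8$, however large $N$ is. The keyed pulses remove the symmetries behind these attacks.

\subsection{Arbitrary coherent attacks}

The last Pauli string in Eqs.~\eqref{eq:low} and \eqref{eq:high} is a one-time pad. Without the key, the ciphertext is maximally mixed and uncorrelated with every other system. Secrecy is therefore perfect.

A general attack is a key-independent isometry $A$ acting on the ciphertext and Eve's memory. Expand it in Pauli strings on the ciphertext:
\begin{equation}
A=\sum_PP\otimes A_P,\qquad \sum_PA_P^\dagger A_P=I .
\end{equation}
The second identity is the normalized partial trace of $A^\dagger A=I$. From now on $\ket\psi$ is a joint pure state of the message, Eve's memory and a reference. We say that a protocol has \emph{failure probability at most} $\eta$ if, for all $A$ and $\psi$,
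\begin{equation}
\E\,\big\|V^\dagger AV\ket\psi-A_I\ket\psi\big\|^2\le\eta .
\label{eq:def}
\end{equation}

The operator $A_I$ does not act on the message and does not depend on the key. For vectors of norm at most one, $\|\,\ket a\bra a-\ket b\bra b\,\|_1\le2\|a-b\|$. Equation~\eqref{eq:def} therefore puts the accepted branch, \emph{including the key register}, within $2\sqrt\eta$ in trace norm of a state in which Eve has acted only on her own memory. This is total authentication in the sense of Garg, Yuen and Zhandry, and it permits reuse of the entire key after acceptance \cite{gyz}.

\begin{theorem}\label{thm:upper}
The low-order protocol has failure probability at most
\begin{equation}
(5/9)^t+\tfrac94(2/3)^n .
\label{eq:etalow}
\end{equation}
The high-order protocol has failure probability at most
\begin{equation}
2\left(\frac{3}{2s}\right)^{\ell}+2^{2-n}.
\label{eq:etahigh}
\end{equation}
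\end{theorem}

We first reduce the problem to a classical random walk. This is the usual Pauli twirl \cite{barnum,portmann,harrow}, in a form that does not assume a Clifford encoder. Call a Pauli string \emph{undetected} if it has only $I$ and $Z$ on the ancillas.

\begin{lemma}\label{lem:twirl}
Let $U=Q_dW_dQ_{d-1}\cdots W_1Q_0$, where all factors are independent and the $Q_l$ are uniform Pauli strings. Consider the walk $P=P_d\to\cdots\to P_0$ with transition probabilities $\E\,|\tau(P_{l-1}W_l^\dagger P_lW_l)|^2$. Let $p_P$ be the probability that $P_0$ is undetected. Then the left side of Eq.~\eqref{eq:def} equals
\begin{equation}
\sum_{P\ne I}p_P\,\|A_P\psi\|^2\le\max_{P\ne I}p_P .
\end{equation}
\end{lemma}

\begin{proof}
The vector in Eq.~\eqref{eq:def} is $\sum_{P\ne I}(V^\dagger PV\otimes A_P)\ket\psi$. Expand $U^\dagger PU$ in Pauli strings after each $W_l$. The path $(P_d,\dots,P_0)$ contributes
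\begin{equation*}
\prod_{l=0}^d\chi_l\prod_{l=1}^d\tau(P_{l-1}W_l^\dagger P_lW_l)\,
\big(\bra{0^n}P_0\ket{0^n}\otimes A_{P_d}\big)\ket\psi,
\end{equation*}
where $\chi_l=\pm1$ according as $Q_l$ and $P_l$ commute or anticommute. For different paths, the signs $\prod_l\chi_l$ are orthonormal functions of the $Q_l$. All cross terms in the mean squared norm therefore vanish. Finally, $\bra{0^n}P_0\ket{0^n}$ is unitary if $P_0$ is undetected, and zero otherwise.
\end{proof}

The central estimate concerns the out-of-time-order correlator of $X^x$ and $X^{x'}$ under $\Gamma$, namely
\begin{equation*}
C(x,x')=\E\,\E_y\,\phi(y)\,\overline{\phi(y+x)}\;\overline{\phi(y+x')}\,\phi(y+x+x'),
\end{equation*}
where $y$ is uniform in $\mathbb F_2^N$.

\begin{lemma}\label{lem:otoc}
If $x$ and $x'$ are distinct and nonzero, then $|C(x,x')|\le\delta$, where $\delta=(3/(2s))^\ell$.
\end{lemma}

\begin{proof}
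Fix $y$. The key average factorizes over the $g_a$ and $u_b$. The factor belonging to $g_a$ is the mean of
\begin{equation*}
(-1)^{g_a\cdot[(h_a\cdot x')x+(h_a\cdot x)x']}.
\end{equation*}
Since $x$ and $x'$ are linearly independent, this mean vanishes unless $h_a\cdot x=h_a\cdot x'=0$. We may thus assume that both strings satisfy Eq.~\eqref{eq:code}.

Divide the qubits into the cells $x\setminus x'$, $x'\setminus x$, $x\cap x'$ and the rest, of sizes $\nu_1,\dots,\nu_4$. Equation~\eqref{eq:code} gives
\begin{equation*}
\nu_1+\nu_3\ge s^2,\qquad \nu_2+\nu_3\ge s^2,\qquad \nu_4\ge s^2/2 .
\end{equation*}
Hence in at least one of the pairs $(\nu_1,\nu_2)$ and $(\nu_3,\nu_4)$, both entries are at least $s^2/2$.

Fix $b$, and let $\sigma_c$ be the sum of $(-1)^{(y+u_b)_i}$ over cell $c$. The $\sigma_c$ are independent sums of uniform signs, and $j-|y+u_b|=\frac12\sum_c\sigma_c$. Adding $x$ to $y$ reverses $\sigma_1$ and $\sigma_3$, while adding $x'$ reverses $\sigma_2$ and $\sigma_3$. The alternating sum of the four squares in the exponent is then $2(\sigma_1\sigma_2+\sigma_3\sigma_4)$. So the factor belonging to $u_b$ is
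\begin{equation}
\E\,e^{-4\pi i\sigma_1\sigma_2/s}\;\E\,e^{-4\pi i\sigma_3\sigma_4/s}.
\end{equation}

It remains to bound one such mean when $\sigma$ and $\sigma'$ are sums of $\nu,\nu'\ge s^2/2$ signs. Since $|\cos\vartheta|\le e^{-\vartheta^2/2}$ for $|\vartheta|\le\pi/2$,
\begin{equation*}
\sum_{a\bmod s}\Big|\cos\frac{\pi a}s\Big|^{\nu}\le G:=1+2\sum_{a\ge1}e^{-\pi^2a^2/4}<1.17 ,
\end{equation*}
and likewise for $\nu'$. As $s$ is odd, the left side is unchanged when $a$ is replaced by $2a$ or $4a$. Fourier inversion modulo $s$ shows that $\sigma$ takes each residue with probability at most $s^{-1}\sum_a|\cos(2\pi a/s)|^\nu\le G/s$. Averaging first over $\sigma'$, we obtain
\begin{equation*}
\big|\E\,e^{-4\pi i\sigma\sigma'/s}\big|\le\E\,\Big|\cos\frac{4\pi\sigma}s\Big|^{\nu'}\le\frac{G^2}s<\frac3{2s}.
\end{equation*}
Multiplying over $b=1,\dots,\ell$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
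By Lemma~\ref{lem:twirl}, it suffices to bound $p_P$ for $P\neq I$.

\emph{Low order.} Conjugation by $e^{i\pi F/4}$ fixes $P$ if $P$ commutes with $F$. Otherwise $P$ jumps to $PF$, up to a phase. The walk never reaches $I$, and a string of weight $w\ge1$ stays fixed with probability $\frac12[1+(-1/3)^w]\le5/9$. For any $P$, the product $PF$ is undetected with probability at most $(2/3)^n$. The probability of no jump is thus at most $(5/9)^t$. The probability that the last jump occurs at step $b$ and lands on an undetected string is at most $(2/3)^n(5/9)^{t-b}$. Summing over $b$ gives Eq.~\eqref{eq:etalow}.

\emph{High order.} Expand $\phi(y)\overline{\phi(y+x)}=\sum_vc_x(v)(-1)^{v\cdot y}$. Then
\begin{equation}
\Gamma^\dagger X^xZ^z\,\Gamma=\sum_vc_x(v)\,X^xZ^{z+v}.
\end{equation}
So $\Gamma$ moves $(x,z)$ to $(x,z+v)$ with probability $\mu_x(v)=\E|c_x(v)|^2$. By Parseval's identity, $\sum_v\mu_x(v)(-1)^{v\cdot x'}=C(x,x')$.

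Let $x\ne0$, and let $B$ be any set of qubits. The probability that $v$ agrees with a prescribed string $w$ on $B$ is
\begin{equation}
2^{-|B|}\sum_{x'\subseteq B}(-1)^{w\cdot x'}C(x,x')\le2^{1-|B|}+\delta .
\label{eq:flat}
\end{equation}
Here the terms $x'=0$ and $x'=x$ are bounded by $1$, and the others by Lemma~\ref{lem:otoc}.

The walk starts at $(x,z)\ne(0,0)$ and first meets $\Gamma_2$, which takes it to $(x,z')$. If $x=0$, then $z'=z\ne0$. If $x\ne0$, then $z'=0$ has probability at most $2^{1-N}+\delta$ by Eq.~\eqref{eq:flat}. The second step exchanges the roles of $X$ and $Z$, and takes $(x,z')$ to $(x+v,z')$ with $v$ drawn from $\mu_{z'}$. For $z'\ne0$, Eq.~\eqref{eq:flat} shows that $x+v$ vanishes on the ancillas with probability at most $2^{1-n}+\delta$. Adding the two bounds gives Eq.~\eqref{eq:etahigh}.
\end{proof}

Failure probability $2^{-\lambda}$ is therefore reached with
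\begin{align}
t&=\lceil1.18(\lambda+1)\rceil, & n&=\lceil1.71(\lambda+3)\rceil,\label{eq:parlow}\\
\ell&=\left\lceil\frac{\lambda+2}{\log(2s/3)}\right\rceil, & n&=\lambda+3,\label{eq:parhigh}
\end{align}
at low and high order respectively.

\subsection{Length of the key}

Perfect secrecy of $m$ qubits requires $2m$ key bits \cite{boykin}, so the key cannot be independent of the message length. As described, our protocols use $O(Nt)$ bits. With the parameters above and $k=O(\lambda)$, this can be reduced to
\begin{equation}
4N+O\big((\lambda+\log N)\log^2(\lambda+\log N)\big)
\label{eq:key}
\end{equation}
bits, with the same number of kicks and failure probability at most $2^{1-\lambda}$.

We use Theorem 1.1 of Gopalan, Kane and Meka \cite{gkm}. It gives an explicit generator of $N$ symbols from an alphabet of size $M$, with seed length $O(\log(MN/\epsilon)[\log\log(MN/\epsilon)]^2)$. The generator reproduces within $\epsilon$ the uniform mean of every product $\prod_if_i$, where $f_i$ is a complex function of the $i$th symbol and $|f_i|\le1$.

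Keep the first and last Pauli strings uniform, at a cost of $4N$ bits. Regard the remaining key entries belonging to qubit $i$ as one symbol, so that $M=2^{O(\lambda)}$. Lemma~\ref{lem:twirl} applies with $d=1$ for any distribution of the symbols. Taking $A=P$ and a maximally entangled message in that lemma gives
\begin{equation*}
p_P=2^{-m}\,\E\tr\big(\Pi U^\dagger PU\,\Pi U^\dagger PU\big),\quad \Pi=I\otimes\ket{0^n}\bra{0^n}.
\end{equation*}

Now $e^{i\pi F/4}=(I+iF)/\sqrt2$, and the gate of Lemma~\ref{lem:gadget}(b) is $(I+Z^g+Z^h-Z^gZ^h)/2$. The kick $T_{1/s}$ is an $s$-periodic function of $|y|$. By Parseval's identity it is a combination of the collective rotations $e^{2\pi ia|y|/s}$ whose coefficients have total modulus at most $\sqrt s$. Thus $U$ is a combination of product unitaries whose $i$th factor involves only the $i$th symbol. The coefficients do not depend on the key. Their total modulus is at most $2^{t/2}$ at low order and $4^ks^\ell$ at high order, and both are $2^{O(\lambda)}$.

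For fixed outer Pauli strings, the normalized trace above is therefore a combination of products $\prod_if_i$ with total weight $2^{O(\lambda)}$. A generator with a suitable $\epsilon=2^{-O(\lambda)}$ changes every $p_P$ by at most $2^{-\lambda}$, which proves Eq.~\eqref{eq:key}.

\section{Optimality of the protocol}\label{sec:opt}

We now allow any encoder of the form \eqref{eq:model}, with a key of any length, and any decoder that recovers undisturbed messages exactly. We write $\smax$ for a bound on the order of the kicks. The value $\smax=\infty$ allows arbitrary real strengths, resonant or not.

Let the message be half of a maximally entangled state $\ket\Phi$, whose other half is out of Eve's reach. A \emph{forgery} occurs if Bob accepts and the pair is then found orthogonal to $\ket\Phi$. Equation~\eqref{eq:def} bounds the probability of a forgery by $\eta$.

\begin{theorem}\label{thm:lower}
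Suppose that the encoder has at most $t$ kicks. Let $1\le D\le m$ and $\kappa=\min\{2D+1,\smax\}$. By applying a random Pauli string of weight at most $2D$, Eve forges with probability at least
\begin{equation}
\gamma\left[9^{-D}\kappa^{-2t}-\binom mD^{-1}\right].
\label{eq:lower}
\end{equation}
Here $\gamma=1$ if the message positions are public, and $\gamma=(m/eN)^{2D}$ if they depend on the key.
\end{theorem}

The idea is that an error on $D$ qubits reaches the other qubits only by shifting $J_z$ at each kick. There are at most $\kappa^t$ histories of shifts, so errors at different places must be confused with each other.

\begin{proof}
Fix the key. We may assume that the accepted branch of the decoder is $V^\dagger$. Indeed, exact recovery means that its Kraus operators satisfy $K_iV=c_iI$ with $\sum_i|c_i|^2=1$. After a unitary recombination one of them satisfies $KV=I$, and $\|K\|\le1$ then forces $K=V^\dagger$. The other Kraus operators can only add to the forgery probability.

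\emph{Moving an error through the kicks.} For a set $S$ of $D$ message qubits, let $\mathcal O_S$ be the span of the $3^D$ Pauli strings with support exactly $S$. Give it the norm $\|E\|_2^2=\tau(E^\dagger E)$. Conjugation by a pulse layer acts unitarily on $\mathcal O_S$. The map $E\mapsto[J_z,E]$ has an orthogonal eigenbasis in $\mathcal O_S$, made of products of $Z$ and $X\pm iY$. Its eigenvalues are integers $\Delta\in[-D,D]$, and on each eigenspace
\begin{equation}
T_\theta E=E\,e^{-2\pi i\theta(J_z+\Delta)^2}.
\label{eq:shift}
\end{equation}
If $\theta=r/s$, the last factor depends only on $\Delta$ modulo $s$, because $2J_z$ has integer spectrum. So each kick splits $\mathcal O_S$ into at most $\kappa$ orthogonal subspaces, on each of which that factor is fixed.

Starting from $X^S$ and moving it to the left through all of $U$, we obtain
\begin{equation}
UX^S=\sum_{\omega}E_{S,\omega}U_\omega,\qquad \sum_\omega\|E_{S,\omega}\|_2^2=1,
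\label{eq:hist}
\end{equation}
with $E_{S,\omega}\in\mathcal O_S$. The index $\omega$ runs over at most $\kappa^t$ histories of shifts. The unitary $U_\omega$ is $U$ with $J_z$ shifted accordingly in each kick. It does not depend on $S$.

\emph{Crowding of the corrupted states.} Put $\ket\Omega=\ket\Phi\ket{0^n}$. For Pauli strings $F$ with support $S$, define the unit vectors
\begin{equation*}
\ket{v_{S,F}}=FUX^S\ket\Omega,\qquad \ket{w_\omega}=U_\omega\ket\Omega .
\end{equation*}
Write $E_{S,\omega}=\sum_Fe_{F,\omega}F$, so that $\sum_{F,\omega}|e_{F,\omega}|^2=1$. Equation~\eqref{eq:hist} gives
\begin{equation*}
1=\bra\Omega X^SU^\dagger\,UX^S\ket\Omega=\sum_{F,\omega}e_{F,\omega}\langle v_{S,F}|w_\omega\rangle .
\end{equation*}
By the Cauchy--Schwarz inequality, $\sum_{F,\omega}|\langle v_{S,F}|w_\omega\rangle|^2\ge1$ for every $S$.

Let $\rho$ be the uniform mixture of all the states $\ket{v_{S,F}}$. Then $\sum_\omega\bra{w_\omega}\rho\ket{w_\omega}\ge3^{-D}$, so $\rho$ has an eigenvalue of at least $3^{-D}\kappa^{-t}$. As in the Welch bound \cite{welch}, this forces large overlaps. For independent uniform pairs $(S,F)$ and $(S',F')$, the mean of $|\langle v_{S',F'}|v_{S,F}\rangle|^2$ is
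\begin{equation}
\tr\rho^2\ge9^{-D}\kappa^{-2t}.
\label{eq:purity}
\end{equation}

\emph{The attack.} Eve draws two such pairs and applies $F'F$. An expectation value in $\ket\Phi$ is a normalized trace over the message, so by cyclicity
\begin{equation*}
\langle v_{S',F'}|v_{S,F}\rangle=\bra\Phi X^SX^{S'}\,V^\dagger F'FV\ket\Phi .
\end{equation*}
If $S\ne S'$, the unit vector $X^SX^{S'}\ket\Phi$ is orthogonal to $\ket\Phi$. The squared overlap is then at most the probability that $F'F$ forges. The case $S=S'$ contributes at most $\binom mD^{-1}$ to Eq.~\eqref{eq:purity}. This proves Eq.~\eqref{eq:lower} with $\gamma=1$, for every key.

If the positions are secret, Eve draws $S$ and $S'$ from all $N$ qubits. Both consist of message qubits with probability $[\binom mD/\binom ND]^2\ge(m/eN)^{2D}$, and in that event they are distributed as above.
\end{proof}

The proof is unchanged if each kick acts on a chosen subset of the qubits. We can now state the main result.

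\begin{theorem}\label{thm:main}
Let $m\ge\lambda\ge360$ be integers, let $4\le\smax\le\infty$, and put
\begin{equation*}
t_*=\frac{\lambda}{\log\min\{\smax,\Lambda\}},\qquad\Lambda=2+\frac\lambda{\log m}.
\end{equation*}
\begin{enumerate}
\item[(a)] There is an explicit protocol with $O(t_*)$ resonant kicks of order at most $\smax$ and at most $2\lambda$ ancillas. It has exact recovery, perfect secrecy and failure probability at most $2^{-\lambda}$.
\item[(b)] Every protocol with exact recovery, kicks of order at most $\smax$, and forgery probability at most $2^{-\lambda}$ needs $\Omega(t_*)$ kicks. This holds for any number of ancillas if the message positions are public, and for $N\le3m$ if they are secret.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

\begin{proof}
(a) Let $q=\min\{\smax,\sqrt\Lambda/\log\Lambda\}$. If $q<16$, then $\min\{\smax,\Lambda\}$ is bounded by a constant, and the low-order protocol with Eq.~\eqref{eq:parlow} suffices.

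Otherwise, use the high-order protocol with Eq.~\eqref{eq:parhigh}, taking for $s$ the largest odd integer not exceeding $q$. Then $s^2\le\Lambda\le N$. Also $\log(2s/3)=\Omega(\log\min\{\smax,\Lambda\})$, so $\ell=O(t_*)$. In this case $\Lambda\ge4$, and so $\Lambda\log m\le2\lambda$. Equation~\eqref{eq:k} gives $k=O(\lambda/\log^2\Lambda)$, and hence $2\ell+10k=O(t_*)$.

(b) In both cases $\gamma\ge9^{-2D}$. Since $\binom mD\ge(m/D)^D$, Theorem~\ref{thm:lower} yields
\begin{equation}
\kappa^{-2t}\le9^{3D}2^{-\lambda}+(9D/m)^D .
\label{eq:two}
\end{equation}
Put $\xi=\log(2m/\lambda)\ge1$ and $D=\lceil\lambda/(40\xi)\rceil$, so that $D\le\lambda/36$. The first term in Eq.~\eqref{eq:two} is at most $2^{-\lambda/2}$. The second is at most $2^{-D\xi}\le2^{-\lambda/40}$. Therefore
\begin{equation*}
2t\log\kappa\ge\lambda/40-1 .
\end{equation*}
If $m\ge\lambda^2$, then $\xi\ge\frac12\log m$ and $2D+1\le3+\lambda/(10\log m)\le\Lambda^2$. If $m<\lambda^2$, then $\Lambda\ge\lambda/(2\log\lambda)\ge\sqrt\lambda$ and again $2D+1\le\Lambda^2$. Thus $\log\kappa\le2\log\min\{\smax,\Lambda\}$, and $t=\Omega(t_*)$.
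\end{proof}

For example, take $\smax=\infty$ and $m=\lceil\lambda^c\rceil$ with fixed $c>1$, and let $\lambda\to\infty$. The choice in (a) has $\log s\sim\frac12\log\lambda$ and $k=o(\ell)$. In Eq.~\eqref{eq:two}, the choice $D=\lceil\lambda/\log(m/\lambda)\rceil$ makes the right side at most $2^{-(1-o(1))\lambda}$. The least possible number of kicks $t_{\rm opt}$ therefore satisfies
\begin{equation}
\big(\tfrac12-o(1)\big)\frac\lambda{\log\lambda}\le t_{\rm opt}\le\big(4+o(1)\big)\frac\lambda{\log\lambda}.
\label{eq:const}
\end{equation}

\section{Teleportation and key distribution}\label{sec:qkd}

Both applications proposed in Ref.~\cite{source} inherit these guarantees, by standard consequences of authentication \cite{barnum,gyz}. Suppose first that the ciphertext is teleported. Whatever Eve does to the Bell pairs and to the correction bits, the net effect is a key-independent operation on the ciphertext and her memory. Theorem~\ref{thm:upper} covers it, so neither resource has to be trusted.

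For key distribution, Alice encrypts half of $\ket\Phi$, and both parties measure in the computational basis. By Eq.~\eqref{eq:def}, the accepted branch is within $2\sqrt\eta$ in trace norm of one in which they share $m$ uniform bits, and these bits, the old key and Eve's memory are mutually independent. An accepted round thus adds $m$ secret bits and consumes none, apart from those needed to authenticate Bob's one-bit verdict.

\section{Robustness of the protocol}\label{sec:robust}

A miscalibrated kick does not affect secrecy, which comes from the last pulse layer alone. Its effect on recovery can be bounded uniformly in the message and the system size.

\begin{proposition}
Suppose that each of the $2t$ kicks of Alice and Bob has an error of at most $\epsilon$ in $\beta$. For an undisturbed ciphertext, the mean fidelity of Bob's register with $\ket\psi\ket{0^n}$ is at least $1-t^2\epsilon^2/2$.
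\end{proposition}

\begin{proof}
Up to a phase, an error $\epsilon_b$ inserts the unitary $e^{-i\epsilon_bR}$, where $R=J_z^2/N-\frac14$. A sum of $N$ uniform signs has second moment $N$ and fourth moment $3N^2-2N$, so $\tau(R^2)=(N-1)/(8N)$.

Let $\psi_b$ be the ideal state before kick $b$. The string $Q_0$ is applied first and removed last, so the key average of $\psi_b$ is maximally mixed on the register. Hence $\E\|R\psi_b\|^2\le1/8$. Replacing the kicks one at a time shows that the final vector moves by at most $\epsilon\sum_b\|R\psi_b\|$. The mean square of this quantity is at most $(2t\epsilon)^2/8$, and the infidelity is at most the squared distance.
\end{proof}

\subsection{Experimental outlook}

The protocols need a collective twist and individually addressed pulses, which are the native operations of trapped-ion processors \cite{ms,maslov}. The advantage of high orders is asymptotic. Because of the $10k$ additional kicks, the low-order version is the shorter one at practical security levels. For $\lambda=128$, Eq.~\eqref{eq:parlow} gives $153$ kicks and $225$ ancillas for a message of any length.

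Two practical limitations remain. Since $\beta$ grows with $N$ at a fixed resonance, a fixed absolute error $\epsilon$ demands increasing relative precision. Also, Bob treats channel noise as tampering, so a noisy link requires error correction around the protocol.

\section{Conclusion}

The symmetries of the kicked top make the original QRE protocol insecure. With keyed single-qubit pulses, the same resonant interaction gives exact recovery, perfect secrecy and total authentication against all coherent attacks. Theorem~\ref{thm:main} fixes the number of kicks needed up to a constant factor, as a function of the message length, the security level and the available resonance order. High-order resonances outperform every encoder with Clifford kicks when $\log m=o(\lambda)$, and nonresonant strengths bring no further gain in scaling.

The leading constant in Eq.~\eqref{eq:const} is not determined. We also leave open the optimum for messages much shorter than $\lambda$, and for encoders that use intermediate measurements.

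\begin{thebibliography}{99}
\bibitem{shor} P. W. Shor, in \emph{Proc. 35th FOCS} (1994), p.~124.
\bibitem{bb84} C. H. Bennett and G. Brassard, Theor. Comput. Sci. \textbf{560}, 7 (2014).
\bibitem{boykin} P. O. Boykin and V. Roychowdhury, Phys. Rev. A \textbf{67}, 042317 (2003); A. Ambainis, M. Mosca, A. Tapp, and R. de Wolf, in \emph{Proc. 41st FOCS} (2000), p.~547.
\bibitem{barnum} H. Barnum, C. Cr\'epeau, D. Gottesman, A. Smith, and A. Tapp, in \emph{Proc. 43rd FOCS} (2002), p.~449.
\bibitem{abe} D. Aharonov, M. Ben-Or, and E. Eban, Interactive proofs for quantum computations, arXiv:0810.5375.
\bibitem{gyz} S. Garg, H. Yuen, and M. Zhandry, New security notions and feasibility results for authentication of quantum data, arXiv:1607.07759.
\bibitem{portmann} C. Portmann, Quantum authentication with key recycling, arXiv:1610.03422.
\bibitem{survey} C. Battarbee, S. Goswami, E. Kashefi, and M. Doosti, Authentication in quantum networks, arXiv:2606.30636.
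\bibitem{hhan} M. Hhan and H. Lee, Trapdoored Clifford operators and applications, arXiv:2610.01848.
\bibitem{xu} Z. Xu, G. Liu, and X. Zhang, Analog entanglement distillation through Hamiltonian scrambling, arXiv:2603.10843.
\bibitem{source} Sreeram PG and M. S. Santhanam, Quantum resonance based encryption protocol with quantum kicked top, arXiv:2606.01953.
\bibitem{haake} F. Haake, M. Ku\'s, and R. Scharf, Z. Phys. B \textbf{65}, 381 (1987).
\bibitem{anand} A. Anand, J. Davis, and S. Ghose, Phys. Rev. Research \textbf{6}, 023120 (2024).
\bibitem{singal} T. Singal and M.-H. Hsieh, Approximate 3-designs and partial decomposition of the Clifford group representation using transvections, arXiv:2111.13678.
\bibitem{tan} X. Tan, N. Rengaswamy, and R. Calderbank, Approximate unitary 3-designs from transvection Markov chains, arXiv:2011.00128.
\bibitem{bravyi} S. Bravyi, D. Maslov, and Y. Nam, Constant-cost implementations of Clifford operations and multiply controlled gates using global interactions, arXiv:2207.08691.
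\bibitem{nemirovsky} J. Nemirovsky, L. Peleg, A. Ben Kish, and Y. Shapira, Optimal constant-cost implementations of Clifford operations using global interactions, arXiv:2510.20730.
\bibitem{foxman} B. Foxman, N. Parham, F. Vasconcelos, and H. Yuen, Random unitaries in constant (quantum) time, arXiv:2508.11487.
\bibitem{ms} K. M{\o}lmer and A. S{\o}rensen, Phys. Rev. Lett. \textbf{82}, 1835 (1999).
\bibitem{maslov} D. Maslov and Y. Nam, New J. Phys. \textbf{20}, 033018 (2018).
\bibitem{wetering} J. van de Wetering, Constructing quantum circuits with global gates, arXiv:2012.09061.
\bibitem{macwilliams} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes} (North-Holland, 1977).
\bibitem{nakata} Y. Nakata, C. Hirche, C. Morgan, and A. Winter, Unitary 2-designs from random $X$- and $Z$-diagonal unitaries, arXiv:1502.07514.
\bibitem{erdos} P. Erd\H{o}s and A. R\'enyi, Publ. Math. Inst. Hung. Acad. Sci. \textbf{8}, 229 (1963).
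\bibitem{harrow} A. W. Harrow and R. A. Low, Commun. Math. Phys. \textbf{291}, 257 (2009).
\bibitem{gkm} P. Gopalan, D. M. Kane, and R. Meka, Pseudorandomness via the discrete Fourier transform, arXiv:1506.04350.
\bibitem{welch} L. R. Welch, IEEE Trans. Inf. Theory \textbf{20}, 397 (1974).
\end{thebibliography}
\end{document}
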